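\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}{Definition}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\C{{\mathbb C}}
\def\a{\alpha}
\def\eps{\varepsilon}
\def\vphi{\varphi}
\def\cH{{\mathcal H}}
\def\cP{{\mathcal P}}
\def\cD{{\mathcal D}}
\def\cB{{\mathcal B}}

\begin{document}
\title{Cocycles with countable Lebesgue spectrum at every nonzero frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over every irrational rotation we construct a real function $f$, H\"older of every exponent less than one, such that the weighted operators with weight $e^{2\pi i cf}$ have countable Lebesgue spectrum for all $c\neq0$. This solves a problem stated by Kanigowski and Lema\'nczyk, who asked for an integrable $f$. The range of exponents is optimal. We also treat toral translations in every dimension, and cocycles over any non-atomic ergodic system with values in any separable group.
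\end{abstract}

\maketitle

\section{Introduction}

Let $(T,X,\mu)$ be an invertible ergodic system on a non-atomic standard probability space, and write $e(t)=e^{2\pi it}$. A measurable function $f:X\to\R$, called a real cocycle, defines a one-parameter family of weighted unitary operators on $L^2(X,\mu)$,
$$V_{cf}F=e(cf)\cdot F\circ T,\qquad c\in\R .$$
A unitary operator has \emph{countable Lebesgue spectrum} if it is unitarily equivalent to multiplication by $e(\theta)$ on $L^2(\T,\ell^2)$, where $\T=\R/\Z$.

Recall that $f$ and an ergodic probability preserving flow $(S_t)$ on a space $Y$ define the Rokhlin extension $(x,y)\mapsto(Tx,S_{f(x)}y)$. On the orthocomplement of $L^2(X)$, its Koopman operator is a direct integral of the operators $V_{cf}$, $c\neq 0$, over the spectrum of the flow (see \cite{LP}). To handle all flows with one cocycle, one must therefore control $V_{cf}$ for every $c\neq0$.

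For a single weight, Helson and Parry \cite{HP} obtained Lebesgue spectrum over every such system. Over an irrational rotation, sufficiently smooth weights of nonzero degree also give Lebesgue spectrum \cite{ILR}, but the weight $e(cf)$ has degree zero when $f$ is continuous. In \cite{Wy}, Wysoki\'nska found real cocycles for which all the $V_{cf}$, $c\neq0$, have Lebesgue spectrum, over rotations whose partial quotients have bounded averages. Her functions, such as $x^{-2-\eps}$, are not integrable. Kanigowski and Lema\'nczyk \cite[\S4.1]{KL} ask for an integrable example. We show that there are continuous ones, with no arithmetic condition on the rotation.

\begin{Main}\label{main.torus}
For every minimal translation $Tx=x+\a$ of $\T^d$, $d\geq1$, there is a function $f:\T^d\to\R$, of class $C^s$ for all $s<d$, such that $V_{cf}$ has countable Lebesgue spectrum for every $c\neq0$.
\end{Main}

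The threshold $d$ cannot be raised for almost every $\a$, and on the circle no Lipschitz function works for any $\a$ (Proposition \ref{prop.sharp}). If the translation may be chosen, the regularity improves.

\begin{Main}\label{main.regular}
The conclusion of Theorem \ref{main.torus} can be achieved with each of the following properties.
\begin{itemize}
\item[(a)] Let $\omega$ be increasing and concave, with $\omega(0)=0$ and $\omega(t)/t\to\infty$ as $t\to0$. For some irrational rotation of $\T$, the function $f$ has modulus of continuity $\omega$.
\item[(b)] Let $d\geq2$. For some minimal translation of $\T^d$, the function $f$ extends to an entire function on $\C^d$.
\end{itemize}
\end{Main}

Mixing had been obtained in these two regularity classes by Kochergin \cite{Ko}, for special flows with an almost Lipschitz roof, and by Fayad \cite{Fa}, in the fibres of an analytic skew product.

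A direct integral of copies of one unitary operator is a multiple of that operator \cite[\S8.1]{Di}. Hence, for the cocycles of Theorems \ref{main.torus} and \ref{main.regular}, the Rokhlin extension by any nontrivial ergodic flow has countable Lebesgue spectrum on the orthocomplement of $L^2(\T^d)$. This applies to the degree zero skew product $(x,y)\mapsto(x+\a,y+f(x))$ of $\T^{d+1}$.

The problem also has a positive answer over an arbitrary base, and it has a noncommutative version. Given a cocycle $\vphi$ with values in a topological group $G$, and a unitary representation $\pi$ of $G$ on $\cH$, define on $L^2(X,\cH)$
$$V_{\vphi,\pi}F(x)=\pi(\vphi(x))F(Tx).$$
Representations are strongly continuous and act on nonzero separable spaces.

\begin{Main}\label{main.group}
For every $(T,X,\mu)$ as above and every separable topological group $G$, there is a measurable $\vphi:X\to G$, with countably many values, such that $V_{\vphi,\pi}$ has countable Lebesgue spectrum for every unitary representation $\pi$ without nonzero invariant vectors. When $G=\R$, one can take $\vphi$ in $\bigcap_{p<\infty}L^p(X,\mu)$.
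\end{Main}

In particular, with this one cocycle, the extension $(x,y)\mapsto(Tx,S_{\vphi(x)}^{-1}y)$ has countable Lebesgue spectrum on the orthocomplement of $L^2(X)$ for every nontrivial ergodic action $S$ of $G$.

In all the proofs, the spectral measures are weak limits of smoothed measures that we control in a strong norm, as in de la Rue's work on induced maps \cite{dlR}. For Theorem \ref{main.group} we also use the device of Abdedou, Fayad and Thouvenot \cite{AFT}, who force infinite multiplicity by adding almost orthogonal functions at each stage of a construction.

\section{Notations and Preliminaries}

We write $\|t\|$ for the distance from $t\in\R$ to $\Z$, $|m|$ for the sup norm of $m\in\Z^d$, and $|E|$ for the Lebesgue measure of $E\subset\T$. The total variation norm of a measure is denoted by $\|\cdot\|_1$. The spectral measure $\sigma_F$ of a vector $F$ for a unitary $V$ is given by $\int e(n\theta)\,d\sigma_F=\langle V^nF,F\rangle$. Unless stated otherwise, $C$ is an absolute constant that may change from line to line.

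Until Section \ref{sec.group}, $Tx=x+\a$ is a minimal translation of $\T^d$, $UF=F\circ T$, and $e_m(x)=e(m\cdot x)$.

\subsection{Purity of the spectrum}

The following fact is due to Helson \cite{He}. We include the short proof.

\begin{lemma}\label{lem.pure}
If some nonzero vector has an absolutely continuous spectral measure for $V=V_{cf}$, then $V$ has Lebesgue spectrum of constant multiplicity $M\in\{1,2,\ldots,\infty\}$. If moreover $n$ vectors generate pairwise orthogonal cyclic spaces, and each has a spectral density that is positive on a set of measure at least $\delta$, then $M\geq n\delta$.
\end{lemma}

\begin{proof}
We have $V(e_mF)=e(m\cdot\a)\,e_mVF$. So the absolutely continuous subspace is invariant under multiplication by all characters, and has the form $L^2(A)$. It is also $V$-invariant, hence $A$ is $T$-invariant and has full measure. The same relation shows that $V$ is equivalent to $e(m\cdot\a)V$. The multiplicity function is thus invariant under an irrational rotation, and is constant.

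In the model $L^2(\T,\C^M)$, where $\C^\infty=\ell^2$, the $n$ vectors are pairwise orthogonal at almost every $\theta$. At most $M$ of them are nonzero there, and we integrate over $\theta$.
\end{proof}

\subsection{Smoothing a rapidly oscillating phase}

For $r>0$, let $W_r$ be the probability density $r\sin^2(\pi x/r)/(\pi x)^2$ on $\R$. Its Fourier transform is $(1-r|v|)_+$, and its mass outside $[-b,b]$ is at most $r/b$. Let $\kappa_w$ be the probability measure on $\T$ with Fourier coefficients $(1-w|n|)_+$. Its density is at most $1+1/w$. For $\theta\neq0$, the map $x\mapsto x\theta \bmod 1$ sends $W_r$ to $\kappa_{r|\theta|}$.

For $B\in\R$, set
$$g_B(u)=\exp(iB\sin2\pi u),\qquad p_B=\sum_{j\in\Z}|\widehat g_B(j)|^2\delta_j .$$
By Parseval's identity, $p_B$ is a probability measure on $\R$ with second moment $B^2/2$. Shifting the contour of integration by $\pm i/2\pi$ gives $|\widehat g_B(j)|\leq\exp(|B|\sinh 1-|j|)$, so that
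\begin{equation}\label{eq.tail}
\sum_{|j|>N}|\widehat g_B(j)|\leq2e^{-N/2}\qquad\text{for integers } N\geq3|B|.
\end{equation}

The next lemma says that once $p_B$ has been smoothed at a scale $r$ that does not depend on $B$, further smoothing at any scale much smaller than $|B|$ has little effect.

\begin{lemma}\label{lem.smooth}
If $0<\eps\leq1/2$, $7\eps^{-2}\leq r\leq|B|$ and $0<s\leq\eps^7|B|$, then
$$\|p_B*W_r-p_B*W_r*W_s\|_1\leq C\eps .$$
\end{lemma}

\begin{proof}
Let $E=\{u\in\T:|\sin2\pi u|\geq\eps^2\}$, so that $|E^c|\leq\eps^2$. Define $\tilde p$ like $p_B$, with $1_Eg_B$ in place of $g_B$. By Cauchy--Schwarz, $\|p_B-\tilde p\|_1\leq2\eps$. Put
$$D=p_B*W_r*(\delta_0-W_s),\qquad \tilde D=\tilde p*W_r*(\delta_0-W_s).$$
Then $\|D-\tilde D\|_1\leq4\eps$.

The Fourier transform of $\tilde p$ is the autocorrelation of $1_Eg_B$:
$$\psi(v):=\int e(vx)\,d\tilde p(x)=\int_{E\cap(E-v)}e^{i\Phi(u)}\,du,\qquad\Phi(u)=2B\sin(\pi v)\cos(2\pi u+\pi v).$$
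Let $0<|v|\leq1/r$. Then $\pi|v|\leq\eps^2/2$, so $|\sin(2\pi u+\pi v)|\geq\eps^2/2$ on $E$, and $|\Phi'|\geq4\pi\eps^2|Bv|$ there. The domain of integration is a union of at most six arcs on which $\Phi'$ is monotone. An integration by parts gives $|\psi(v)|\leq C/(\eps^2|Bv|)$. By Plancherel's theorem,
$$\|\tilde D\|_2^2\leq\frac{C}{\eps^4B^2}\int_\R\min(v^{-2},s^2)\,dv\leq\frac{Cs}{\eps^4B^2}\leq\frac{C\eps^3}{|B|}.$$

Take $b=|B|/\eps$. By Cauchy--Schwarz, $\int_{|x|\leq3b}|\tilde D|\leq C\eps$. Each of $p_B$, $W_r$, $W_s$ has mass at most $\eps$ outside $[-b,b]$, so $\int_{|x|>3b}|D|\leq5\eps$. The lemma follows.
\end{proof}

\subsection{Criterion for a lacunary series to give countable Lebesgue spectrum}

Given nonzero vectors $m_0,m_1,\ldots$ in $\Z^d$, let $\theta_k\in(-1/2,1/2)$ be congruent to $m_k\cdot\a$ modulo $1$, and set
$$\beta_k=|\theta_k|>0,\qquad N_k=\lceil k^{21}\beta_{k-1}/\beta_k\rceil\quad(k\geq1).$$

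\begin{definition}
A finite or infinite sequence $m_0,m_1,\ldots$ is \emph{admissible} if
\begin{itemize}
\item[$(A1)$] $\beta_k\leq2^{-k}\beta_{k-1}$ for $k\geq1$;
\item[$(A2)$] whenever $j_1m_1+\dots+j_nm_n=0$ with integers $|j_k|\leq2N_k$, all the $j_k$ vanish.
\end{itemize}
\end{definition}

Condition $(A2)$ is the dissociation condition familiar from Riesz products. Condition $(A1)$ implies
\begin{equation}\label{eq.beta}
\beta_k\leq2^{-1-k(k+1)/2},\qquad 2N_k\beta_k\leq4k^{21}\beta_{k-1}.
\end{equation}

\begin{proposition}\label{prop.criterion}
If $(m_k)_{k\geq0}$ is admissible and
\begin{equation}\label{eq.f}
f(x)=\sum_{k\geq1}a_k\cos(2\pi m_k\cdot x),\qquad a_k=k^{20}\beta_{k-1},
\end{equation}
then $V_{cf}$ has countable Lebesgue spectrum for every $c\neq0$.
\end{proposition}

\begin{proof}
The series converges uniformly by \eqref{eq.beta}. Its $k$-th term equals $h_k\circ T-h_k$, where
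$$h_k(x)=\frac{a_k}{2\sin\pi\theta_k}\sin(2\pi m_k\cdot x-\pi\theta_k).$$
Fix $c\neq0$ and put $H_n=h_1+\dots+h_n$. The operators $V_n=e(-cH_n)\,U\,e(cH_n)$ converge in norm to $V=V_{cf}$. Moreover
$$e(ch_k(x))=g_{B_k}(m_k\cdot x-\theta_k/2),\qquad B_k=\frac{\pi ca_k}{\sin\pi\theta_k},\qquad \frac{|c|a_k}{\beta_k}\leq|B_k|\leq\frac\pi2\,\frac{|c|a_k}{\beta_k}.$$
In what follows, $K$ is any integer with $K\geq\max(2,5|c|)$ and $|c|K^2\geq7$.

\medskip
\noindent{\bf Step 1. A bound on convolutions.}
Let $\lambda_k$ be the image of $p_{B_k}$ under $x\mapsto x\theta_k\bmod1$, and let $w_k=7k^4\beta_k$. For $k\geq K$, Lemma \ref{lem.smooth} applies with
$$B=B_k,\qquad\eps=k^{-2},\qquad r=w_k/\beta_k,\qquad s=w_{k-1}/\beta_k .$$
Projecting to the circle, we get
\begin{equation}\label{eq.onestep}
\|\lambda_k*\kappa_{w_k}-\lambda_k*\kappa_{w_k}*\kappa_{w_{k-1}}\|_1\leq Ck^{-2}.
\end{equation}
Let $K\leq K'\leq n$ and $\Lambda_{K,n}=\lambda_K*\dots*\lambda_n*\kappa_{w_n}$. Convolve $\Lambda_{K,n}$ successively with $\kappa_{w_{n-1}},\kappa_{w_{n-2}},\ldots,\kappa_{w_{K'-1}}$. When $\kappa_{w_{k-1}}$ is inserted, the current measure already has the factor $\lambda_k*\kappa_{w_k}$, so by \eqref{eq.onestep} it moves by at most $Ck^{-2}$. The final measure has density at most $1+1/w_{K'-1}$. Hence, for every Borel set $E$,
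\begin{equation}\label{eq.Lambda}
\Lambda_{K,n}(E)\leq\frac{C}{K'}+\Big(1+\frac1{w_{K'-1}}\Big)|E| .
\end{equation}

\medskip
\noindent{\bf Step 2. Orthogonal cyclic spaces.}
For $k\geq K$, let
$$P_k(x)=\sum_{|j|\leq N_k}\widehat g_{B_k}(j)\,e\big(j(m_k\cdot x-\theta_k/2)\big).$$
Since $N_k\geq3|B_k|$ and $N_k\geq 2k$, \eqref{eq.tail} gives $\|P_k-e(ch_k)\|_\infty\leq2e^{-k}$. Let
$$\Gamma_K=\Big\{\sum_{k=1}^{K-1}j_km_k:\ j_k\in\Z,\ |j_k|\leq N_k\Big\},$$
and for $\gamma\in\Gamma_K$ and $n\geq K$ define
$$F_{\gamma,n}=e(-cH_n)\,e_\gamma\prod_{k=K}^nP_k=e_\gamma\, e(-cH_{K-1})\prod_{k=K}^n e(-ch_k)P_k .$$
As $n\to\infty$, these functions converge uniformly to a function $F_\gamma$ with $\big||F_\gamma|-1\big|\leq Ce^{-K}$.

By $(A2)$, the frequencies $\gamma+\sum_{k=K}^nj_km_k$, with $\gamma\in\Gamma_K$ and $|j_k|\leq N_k$, are all distinct. Since $U$ is diagonal in the Fourier basis, the $F_{\gamma,n}$ generate pairwise orthogonal cyclic spaces for $V_n$. For the same reason, the spectral measure of $F_{\gamma,n}$ for $V_n$ is the translate by $\gamma\cdot\a$ of
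$$\sigma_{K,n}=\lambda'_K*\dots*\lambda'_n,\qquad\lambda'_k=\sum_{|j|\leq N_k}|\widehat g_{B_k}(j)|^2\delta_{j\theta_k}\leq\lambda_k .$$
Let $n\to\infty$. The $F_\gamma$ generate pairwise orthogonal cyclic spaces for $V$, and their spectral measures are translates of the weak limit $\sigma_K$ of $\sigma_{K,n}$.

\medskip
\noindent{\bf Step 3. Spectral type and multiplicity.}
As $w_n\to0$, the measures $\sigma_{K,n}*\kappa_{w_n}\leq\Lambda_{K,n}$ also converge weakly to $\sigma_K$. Thus \eqref{eq.Lambda} yields
\begin{equation}\label{eq.sigma}
\sigma_K(E)\leq\frac{C}{K'}+\Big(1+\frac1{w_{K'-1}}\Big)|E|\qquad\text{for all } K'\geq K,
\end{equation}
first for open $E$, and then for Borel $E$ by outer regularity of Lebesgue measure. Taking $|E|=0$ and $K'\to\infty$, we see that $\sigma_K$ is absolutely continuous. For large $K$ its mass is at least $3/4$. By Lemma \ref{lem.pure}, $V$ has Lebesgue spectrum of some constant multiplicity $M$.

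Apply \eqref{eq.sigma} with $K'=K$ to the set $E_K$ where the density of $\sigma_K$ is positive. For large $K$ we have $C/K\leq1/4$ and $w_{K-1}\leq1$, so $|E_K|\geq w_{K-1}/4\geq\beta_{K-1}$. On the other hand, by $(A2)$,
$$\#\Gamma_K=\prod_{k=1}^{K-1}(2N_k+1)\geq((K-1)!)^{21}\frac{\beta_0}{\beta_{K-1}} .$$
Lemma \ref{lem.pure} gives $M\geq\beta_0((K-1)!)^{21}$ for all large $K$. Therefore $M=\infty$.
\end{proof}

\section{Cocycles over an arbitrary minimal translation}

By Proposition \ref{prop.criterion}, it remains to find an admissible sequence whose frequencies are about as small as Dirichlet's principle allows.

\subsection{The inductive step}

Write $\ell_k=\log(1/\beta_k)$ and $L_k=\max_{i\leq k}\log|m_i|$.

\begin{proposition}\label{prop.step}
Let $k\geq0$. Every admissible sequence $m_0,\ldots,m_k$ extends to an admissible sequence $m_0,\ldots,m_{k+1}$ with
\begin{equation}\label{eq.step}
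\log|m_{k+1}|\leq\frac{\ell_k}{d}+C(k+1)\log(k+2)+2\log(1+\ell_k+L_k).
\end{equation}
\end{proposition}

\subsection{Proof of Theorem \ref{main.torus}}

Start from any $m_0\neq0$ and iterate Proposition \ref{prop.step}. By \eqref{eq.beta}, $\ell_k$ grows at least quadratically, so $(k+1)\log(k+2)=o(\ell_k)$. From \eqref{eq.step} we get
$$L_{k+1}\leq\max(L_k,\ C\ell_k+L_k/2).$$
Since $\ell_k$ is increasing, $L_k=O(\ell_k)$ by induction. Inserting this in \eqref{eq.step} gives $|m_{k+1}|\leq\beta_k^{-1/d-o(1)}$. For $0\leq s<d$, it follows that
$$\sum_{k\geq1}a_k|m_k|^s\leq\sum_{k\geq1}k^{20}\beta_{k-1}^{\,1-s/d-o(1)}<\infty .$$
So the function \eqref{eq.f} is of class $C^s$ for all $s<d$, and Proposition \ref{prop.criterion} applies to it. \hfill$\Box$

\subsection{Proof of Proposition \ref{prop.step}}

Put $R=(k+1)^{21}$.

\medskip
\noindent{\bf Step 1. Counting the possible relations.}
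Let $\cB$ be the set of nonzero vectors $v=\sum_{i=1}^kj_im_i$ with $|j_i|\leq2N_i$ and $\|v\cdot\a\|\leq4R\beta_k$. We claim that
\begin{equation}\label{eq.count}
\#\cB\leq(CR)^k,\qquad \log|v|\leq L_k+\ell_k+\log4R\quad\text{for } v\in\cB .
\end{equation}
The second bound holds because $\sum_{i\leq k}2N_i\leq4R/\beta_k$, by \eqref{eq.beta}. For the first, note that \eqref{eq.beta} gives, for $v\in\cB$ and $1\leq i\leq k$,
$$\|j_1\theta_1+\dots+j_i\theta_i\|\leq\|v\cdot\a\|+\sum_{l=i+1}^k2N_l\beta_l\leq4R(\beta_i+\dots+\beta_k)\leq8R\beta_i .$$
Fix $j_1,\ldots,j_{i-1}$. The real number $j_i\theta_i$ is then within $8R\beta_i$ of a given coset of $\Z$, and $|j_i\theta_i|\leq4i^{21}\beta_{i-1}\leq C$. So it lies in a union of at most $C$ intervals of length $16R\beta_i$. This leaves at most $CR$ values for $j_i$, and proves \eqref{eq.count}.

\medskip
\noindent{\bf Step 2. Avoiding them with a prime.}
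Let $J$ be the product, over $v\in\cB$, of the greatest common divisor of the coordinates of $v$, with $J=1$ if $\cB$ is empty. By Chebyshev's estimate, the product of the primes up to $x\geq2$ is at least $e^{x/C}$. Hence there is a prime $p$, not dividing $J$, with
$$p\leq C(1+\log J)\leq(CR)^{k+1}(1+\ell_k+L_k).$$
Let $q=\lceil(2^{k+1}p/\beta_k)^{1/d}\rceil$. Dirichlet's principle gives $m\in\Z^d$ with $0<|m|\leq q$ and $\|m\cdot\a\|\leq q^{-d}$. Set $m_{k+1}=pm$. Then $\beta_{k+1}\leq2^{-k-1}\beta_k$, which is $(A1)$. Also $|m_{k+1}|\leq2^{k+2}p^2\beta_k^{-1/d}$, which gives \eqref{eq.step}.

Suppose that a relation $\sum_{i=1}^{k+1}j_im_i=0$ violates $(A2)$. Then $j_{k+1}\neq0$, so the vector $v=\sum_{i=1}^kj_im_i=-j_{k+1}pm$ is nonzero. By \eqref{eq.beta},
$$\|v\cdot\a\|\leq2N_{k+1}\beta_{k+1}\leq4R\beta_k .$$
Thus $v\in\cB$, and $p$ divides $J$, a contradiction. \hfill$\Box$

\section{The regularity of the cocycle}

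\subsection{Proof of Theorem \ref{main.regular}}

Take $d=1$ for (a) and $d\geq2$ for (b). Let $Q_0<Q_1<\cdots$ be powers of $2$ with $Q_{k+1}/Q_k\to\infty$. Each requirement below asks that some $Q_n$ be large in terms of $Q_0,\ldots,Q_{n-1}$, and only finitely many of them concern a given $n$, so they can all be met. Index the coordinates by $\Z/d\Z$ and set
$$\a_i=\sum_{k\equiv i\ (\mathrm{mod}\ d)}\frac1{Q_k}.$$
For $d\geq2$, such alternating approximations go back to Yoccoz \cite{Yo}.

The translation by $\a$ is minimal. Indeed, let $n\in\Z^d\setminus\{0\}$ and take a large $k$ with $n_{k\bmod d}\neq0$. Then $Q_{k-1}n\cdot\a$ is congruent modulo $1$ to $\sum_{l\geq k}n_{l\bmod d}\,Q_{k-1}/Q_l$. This sum is small, and it is nonzero because its first term dominates.

Let $m_k$ be $Q_k$ times the basis vector of index $k\bmod d$. If the $Q_k$ grow fast enough, then
$$\frac{Q_k}{Q_{k+d}}\leq\beta_k\leq\frac{2Q_k}{Q_{k+d}},\qquad\sum_{k\geq1}4k^{21}\beta_{k-1}<1,$$
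and $(A1)$ holds. By \eqref{eq.beta}, $2N_kQ_k\leq4k^{21}\beta_{k-1}Q_{k+d}$, so $\sum_{k=1}^{n-d}2N_kQ_k<Q_n$. In a relation as in $(A2)$ with $j_n\neq0$, the coordinate of index $n\bmod d$ therefore cannot vanish. The sequence is admissible, and Proposition \ref{prop.criterion} applies to the function \eqref{eq.f}, whose coefficients satisfy
$$a_k\leq 2k^{20}Q_{k-1}/Q_{k+d-1}.$$

If $d\geq2$, we can require $a_k\leq\exp(-Q_k^2)$, and then $f$ is entire. If $d=1$, we require $Q_k\,\omega(1/Q_k)\geq2^{k+2}\pi k^{20}Q_{k-1}$. By concavity and monotonicity, $\min(1,Q_kt)\leq\omega(t)/\omega(1/Q_k)$. Hence, for $t>0$,
$$|f(x+t)-f(x)|\leq\sum_{k\geq1}2\pi a_k\min(1,Q_kt)\leq\sum_{k\geq1}2^{-k}\omega(t)=\omega(t).$$
This proves both parts. \hfill$\Box$

\subsection{Obstructions}

Parts (a) and (b) below are classical. Part (c) shows that in Theorem \ref{main.regular}(a) the rotation cannot be arbitrary.

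\begin{proposition}\label{prop.sharp}
In each of the following cases, $V_{cf}$ has singular spectrum for all sufficiently small $|c|$.
\begin{itemize}
\item[(a)] $d=1$ and $f$ has bounded variation.
\item[(b)] $\a$ lies in a certain subset of $\T^d$ of full measure, and $f\in C^s$ for some $s>d$.
\item[(c)] $d=1$, $\a$ has bounded partial quotients, and $f$ has modulus of continuity $O(t\sqrt{\log(1/t)})$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume $\int f=0$. In this proof $C$ may depend on $\a$ and $f$.

For (b), almost every $\a$ satisfies $\inf_{m\neq0}|m|^\tau\|m\cdot\a\|>0$ for all $\tau>d$. For $\tau<s$ we have $\sum|\widehat f(m)|^2|m|^{2\tau}<\infty$. So $f=h\circ T-h$ with $h$ real and in $L^2$, and every $V_{cf}$ is equivalent to $U$.

For (a) and (c), let $f^{(q)}=\sum_{j=0}^{q-1}f\circ T^j$ and let $q_n$ be the denominators of $\a$. We have
$$\mathrm{Re}\,\langle V_{cf}^q1,1\rangle\geq1-2\pi^2c^2\|f^{(q)}\|_2^2.$$
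By the Riemann--Lebesgue lemma and Lemma \ref{lem.pure}, it is enough to bound $\|f^{(q_n)}\|_2$ along a subsequence. In case (a), the Denjoy--Koksma inequality gives $\|f^{(q_n)}\|_\infty\leq\mathrm{Var}\,f$.

In case (c), $\|m\a\|\geq1/(C|m|)$ and $\|mq_n\a\|\leq|m|/q_n$. The $m$-th Fourier coefficient of $f^{(q_n)}$ is thus at most $|\widehat f(m)|\min(q_n,Cm^2/q_n)$ in modulus. Since $q_{n+2}\geq2q_n$,
\begin{align*}
\sum_{n\leq N}\|f^{(q_n)}\|_2^2&\leq C\sum_m|\widehat f(m)|^2\min(|m|,q_N)^2\\
&\leq Cq_N^3\int_0^{1/q_N}\|f(\cdot+t)-f\|_2^2\,dt\leq C\log q_N\leq CN
\end{align*}
for large $N$. This provides the subsequence.
\end{proof}

We do not determine the exact critical modulus of continuity for a given $\a$.

\section{Proof of Theorem \ref{main.group}}\label{sec.group}

We insert independent random group elements between longer and longer pieces of orbits. The use of random weights to produce Lebesgue spectrum goes back to \cite{HP}. Write $\vphi_j(x)=\vphi(x)\vphi(Tx)\cdots\vphi(T^{j-1}x)$, with $\vphi_0$ the identity. For a finitely supported probability measure $\nu$ on $G$, write $\pi(\nu)=\sum_g\nu(g)\pi(g)$.

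\subsection{Construction of the cocycle}

Let $A_0=X$. Let $A_{k+1}$ be a subset of $A_k$ that is disjoint from its image under the induced map $T_{A_k}$, and is maximal modulo null sets with this property. The return time of $T_{A_k}$ to $A_{k+1}$ is then $2$ or $3$. Hence $\mu(A_k)\leq2^{-k}$, and the return time $r_k$ of $T$ to $A_k$ is at most $3^k$. The segments $(T^jy)_{0\leq j<r_k(y)}$, $y\in A_k$, partition $X$. We call them $k$-blocks. Each $(k+1)$-block consists of two or three $k$-blocks.

At the start of stage $k\geq0$, the cocycle is defined on $T^{-1}(X\setminus A_k)$ and takes finitely many values there. So the set
$$\Omega_k=\{\vphi_j(y):y\in A_k,\ 0\leq j<r_k(y)\}$$
is well defined and finite. Stage $k$ consists of four choices.
\begin{itemize}
\item[(1)] Choose $\xi_{k,1},\ldots,\xi_{k,k}:X\to\{\pm1\}$ as follows. For $y$ distributed in $A_k$ according to $\mu$, and conditionally on $r_k(y)$ and $(\vphi_j(y))_{j<r_k(y)}$, the signs $\xi_{k,a}(T^jy)$, for $1\leq a\leq k$ and $0\leq j<r_k(y)$, are independent and uniform.

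\item[(2)] Choose a finite partition $\cP_k$, finer than the previous one, which makes these functions measurable, together with the first $k$ sets of a fixed sequence generating the $\sigma$-algebra.

\item[(3)] Choose a finitely supported probability measure $\nu_k$ on $G$, as specified in Lemma \ref{lem.nu} below.

\item[(4)] For $y\in A_{k+1}$, let $0=t_0<\dots<t_b=r_{k+1}(y)$, $b\in\{2,3\}$, be the successive times at which the orbit of $y$ visits $A_k$. The \emph{type} of $y$ consists of these times, of the products $\vphi_j(T^{t_i}y)$ for $i<b$ and $j<t_{i+1}-t_i$, and of the $\cP_k$-name of the $(k+1)$-block of $y$. Define the values
$$\eta_i(y)=\vphi(T^{t_i-1}y),\qquad1\leq i<b,$$
so that, conditionally on the type, they are independent with law $\nu_k$.
\end{itemize}

Choices (1) and (4) are possible because the conditioning data take finitely many values and $\mu$ has no atoms. Choice (4) defines $\vphi$ exactly once at each point of $T^{-1}(A_k\setminus A_{k+1})$. After all the stages, $\vphi$ is defined almost everywhere.

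\subsection{Choice of the measures}

Given a representation $\pi$ and $u\in\cH$, set
$$\eps_k(u)=9^k\max_{w\in\Omega_k}\|\pi(\nu_k)\pi(w)u\|,\qquad\cD_\pi=\Big\{u\in\cH:\sum_k\eps_k(u)<\infty\Big\}.$$
Each $\eps_k$ is a seminorm, so $\cD_\pi$ is a linear subspace.

\begin{lemma}\label{lem.nu}
The measures $\nu_k$ can be chosen so that $\cD_\pi$ is dense for every $\pi$ without nonzero invariant vectors. If $G=\R$, this can be done with $\vphi\in L^p$ for all $p<\infty$.
\end{lemma}

\begin{proof}
Fix a dense sequence $(g_i)$ in $G$. At stage $k$, let $\Delta$ be a finite symmetric set containing $\Omega_k$ and $\Omega_kg_i$ for $i\leq k$. Let $\nu$ be the average of the Dirac mass at the identity and the uniform measure on $\Delta$. For any $\pi$, the operator $P=\pi(\nu)$ satisfies $0\leq P\leq1$ and
$$\sum_{g\in\Delta}\|\pi(g)u-u\|^2=4\,\#\Delta\,\langle(1-P)u,u\rangle .$$
So for $g\in\Delta$,
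$$\|P^n(\pi(g)-1)\|^2=\|(\pi(g^{-1})-1)P^n\|^2\leq4\,\#\Delta\max_{0\leq t\leq1}(1-t)t^{2n}\leq\frac{2\,\#\Delta}{n}.$$
This bound does not depend on $\pi$. Take $\nu_k=\nu^{*n}$ with $2\,\#\Delta/n\leq18^{-2k}$.

If $u=(\pi(g_i)-1)v$, then $\pi(w)u=(\pi(wg_i)-1)v-(\pi(w)-1)v$. Hence $\eps_k(u)\leq2^{1-k}\|v\|$ for $k\geq i$, and $u\in\cD_\pi$. A vector orthogonal to all such $u$ is fixed by every $\pi(g_i)$, hence is invariant. This proves the first claim.

For $G=\R$, take instead $\nu_k=\nu^{*k^2}$, where $\nu$ is uniform on $\{0,\pm1,\pm\sqrt2\}$. Then $|\widehat\nu|<1$ on $\R\setminus\{0\}$. If the spectral measure of $u$ for $\pi$ has compact support in $\R\setminus\{0\}$, then $\eps_k(u)\leq9^k\tau^{k^2}\|u\|$ for some $\tau<1$. Such vectors are dense when $\pi$ has no nonzero invariant vector. Finally, $|\vphi|\leq\sqrt2\,k^2$ on $T^{-1}(A_k\setminus A_{k+1})$, a set of measure at most $2^{-k}$.
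\end{proof}

\subsection{The spectrum}

Fix $\pi$ without nonzero invariant vectors, and let $V=V_{\vphi,\pi}$.

\medskip
\noindent{\bf Step 1. Absolute continuity.}
Let $F:X\to\cD_\pi$ be $\cP_K$-measurable for some $K$. Such functions are dense in $L^2(X,\cH)$. For $y\in A_k$ and $\theta\in\T$, define
$$Z_k(y,\theta)=\sum_{j=0}^{r_k(y)-1}e(-j\theta)\,\pi(\vphi_j(y))F(T^jy),\qquad\rho_k^F(\theta)=\int_{A_k}\|Z_k(y,\theta)\|^2\,d\mu(y).$$
Expand the square. For $n\geq0$, we find that $\int e(n\theta)\rho^F_k(\theta)\,d\theta$ is the integral of $\langle V^nF(x),F(x)\rangle$ over the points $x$ that lie in the same $k$-block as $T^nx$. The other points have measure at most $n\mu(A_k)$. Thus $\rho_k^F(\theta)\,d\theta$ converges weakly to $\sigma_F$.

Let $k\geq K$ and $y\in A_{k+1}$. In the notation of (4),
$$Z_{k+1}(y,\theta)=\sum_{i=0}^{b-1}e(-t_i\theta)\,\pi(\vphi_{t_i}(y))\,z_i,\qquad z_i=Z_k(T^{t_i}y,\theta).$$
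The vectors $z_i$ depend on $y$ only through its type. In $\|Z_{k+1}\|^2$, the diagonal terms integrate to $\rho^F_k(\theta)$, and there are at most six other terms. Consider the one with indices $i<j$. We have $\vphi_{t_j}(y)=\vphi_{t_j-1}(y)\eta_j$, and both $\vphi_{t_i}(y)$ and $\vphi_{t_j-1}(y)$ are determined by the type and by $\eta_1,\ldots,\eta_{j-1}$. After averaging over $\eta_j$, this term is therefore bounded in modulus by
$$\|z_i\|\,\|\pi(\nu_k)z_j\|\leq\|F\|_\infty\max_x\eps_k(F(x)).$$
These bounds are summable in $k$, because $F$ takes finitely many values, all in $\cD_\pi$. So $\rho^F_k$ converges uniformly, and $\sigma_F$ has a continuous density $\rho^F$ with
\begin{equation}\label{eq.rho}
\|\rho^F-\rho_K^F\|_\infty\leq6\|F\|_\infty\sum_{k\geq K}\max_x\eps_k(F(x)).
\end{equation}
By density, the spectrum of $V$ is absolutely continuous.

\medskip
\noindent{\bf Step 2. Infinite multiplicity at almost every point.}
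Fix a unit vector $u\in\cD_\pi$ and $n\geq1$. Choose $K\geq n$ with $6n\sum_{k\geq K}\eps_k(u)\leq1/2$, and put $F_a=\xi_{K,a}u$ for $1\leq a\leq n$. Let $F=\sum_a\zeta_aF_a$, where $\zeta$ is a unit vector of $\C^n$. Averaging over the signs in (1) removes the off-diagonal terms of $\|Z_K\|^2$, so
$$\rho_K^F(\theta)=\int_{A_K}r_K\,d\mu=1\qquad\text{for all }\theta .$$
Since $\|F\|_\infty\leq\sqrt n$ and $\eps_k(F(x))\leq\sqrt n\,\eps_k(u)$, \eqref{eq.rho} gives $\rho^F\geq1/2$ everywhere.

Represent $V$ as multiplication by $e(\theta)$ on a direct integral $\int_\T^\oplus\cH_\theta\,d\theta$, and let $\tilde F_a$ be the image of $F_a$. Applying the last bound to a countable dense set of unit vectors $\zeta$, we get, for almost every $\theta$,
$$\Big\|\sum_{a=1}^n\zeta_a\tilde F_a(\theta)\Big\|^2\geq\frac12\sum_{a=1}^n|\zeta_a|^2\qquad\text{for all }\zeta\in\C^n .$$
Hence $\dim\cH_\theta\geq n$ almost everywhere. As $n$ is arbitrary, $V$ has countable Lebesgue spectrum. \hfill$\Box$

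\end{document}
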